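\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\begin{document}

\title{\bf\Large Positive solutions of superlinear indefinite problems with drift: the mean value condition is sufficient exactly in the variational and one-dimensional cases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the equation
\begin{equation*}
\Delta u + b\cdot\nabla u + \lambda u + a(x)u^{p} = 0
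\end{equation*}
on a bounded domain or a compact manifold of dimension $N$, with $p>1$ subcritical. If $b$ is a gradient, every sign-changing weight with negative mean is known to give a positive solution at the principal eigenvalue. We prove that, for $N\geq 2$, this fails for \textit{every} drift which is not a gradient and for \textit{every} subcritical exponent. The counterexample is a $\mathcal{C}^{\infty}$ weight, which has just one degenerate zero unless $b$ is curl-free. For $N=1$, on the contrary, we obtain a positive periodic solution for every friction coefficient and every integrable sign-changing weight with negative mean, with no assumption on its nodal set. The proofs rely on a Pohozaev inequality along an infinite spiral and on a Crofton formula for the action, respectively.
\blfootnote{\textit{2020 Mathematics Subject Classification:} 35J61, 35B09, 34B18, 34C25, 47H11.}
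\blfootnote{\textit{Keywords:} positive solutions, indefinite weight, non-variational problems, nonexistence, topological degree.}
\end{abstract}

\section{Introduction}\label{section-1}

The subject of this paper is the boundary value problem
\begin{equation}\label{eq-1.1}
Lu + \lambda u + a(x)u^{p} = 0 \ \text{ in } M, \qquad \mathcal{B}u=0 \ \text{ on } \partial M,
\end{equation}
where $L:=\Delta + b\cdot\nabla$. Here $M$ is a smooth compact connected Riemannian manifold of dimension $N\geq1$, with possibly empty boundary, $b$ is a smooth vector field, and $\mathcal{B}$ is the Dirichlet or the Neumann boundary operator. Any second order elliptic operator with smooth coefficients and no zero order term can be written in this way, for a suitable metric. The exponent is always assumed to satisfy
\begin{equation*}
p>1, \qquad (N-2)p<N+2.
\leqno{(p_{*})}
\end{equation*}
A \textit{positive solution} is a weak solution in $H^{1}(M)$ which is positive in the interior of $M$. By $(p_{*})$, it is a classical solution if $a$ is H\"older continuous.

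Let $\lambda_{1}\geq0$ be the principal eigenvalue of $-L$, let $\varphi$ be the positive eigenfunction with $\|\varphi\|_{\infty}=1$, and let $\varphi^{*}$ be a positive eigenfunction of the adjoint problem. If $a\not\equiv0$ and \eqref{eq-1.1} has a positive solution for $\lambda=\lambda_{1}$, two standard integrations by parts show that $a$ changes sign and that
\begin{equation*}
\int_{M} a\,\varphi^{p}\varphi^{*} < 0.
\leqno{(a_{*})}
\end{equation*}
The simplest example is the $T$-periodic problem for
\begin{equation}\label{eq-1.2}
u''+cu'+a(t)u^{p}=0,
\end{equation}
where $\lambda_{1}=0$ and $(a_{*})$ reads $\int_{0}^{T}a(t)\,dt<0$. We ask whether these two necessary conditions are also sufficient.

If $b$ is a gradient, the problem is variational and the answer is affirmative for every continuous weight. This goes back to Ouyang \cite{Ou-91}, Alama and Tarantello \cite{AlTa-93}, and Berestycki, Capuzzo-Dolcetta and Nirenberg \cite{BCN-95}. In this case there is also a positive solution for each $\lambda<\lambda_{1}$, and there are two for $\lambda$ slightly larger than $\lambda_{1}$.

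If $b$ is not a gradient, one turns to the topological degree, which requires a priori bounds. In \cite{BCN-94} these were obtained for $p<(N+2)/(N-1)$ and $a\in\mathcal{C}^{2}$, assuming that the interface between $\{a>0\}$ and $\{a<0\}$ does not meet the boundary and that
\begin{equation}\label{eq-1.3}
\nabla a\neq0 \quad\text{on }\ \overline{\{a>0\}}\cap\overline{\{a<0\}}.
\end{equation}
The range of exponents and the class of weights were enlarged by Chen and Li \cite{ChLi-97}, by Amann and L\'opez-G\'omez \cite{AmLG-98} and by Du and Li \cite{DuLi-05}. In these papers the weight vanishes like a power of the distance from a regular interface, as it does in the recent work \cite{RMV-26} on Pucci's operator. For $p<(N+1)/(N-1)$, L\'opez-G\'omez and Sampedro \cite{LGSa-24} removed the assumption on the vanishing rate, while keeping the regularity of the interface. The known limitations of the method \cite{Fo-12,So-05} concern Liouville theorems and the boundedness of solutions, rather than their existence.

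For ordinary differential equations, Boscaggin, Feltrin and Zanolin \cite{BFZ-16} showed that the mean value condition keeps its role in the presence of friction. By coincidence degree they found two positive periodic solutions of
\begin{equation}\label{eq-1.4}
u''+cu'+\mu\, a(t)g(u)=0
\end{equation}
for $\mu$ large and for a wide class of functions $g$ which are superlinear at zero and sublinear at infinity. The superlinear equation \eqref{eq-1.2} was solved by Feltrin and Zanolin \cite{FeZa-15} for weights with finitely many intervals of positivity.

Thus, as far as we know, all the non-perturbative existence results for the non-variational indefinite problem \eqref{eq-1.1} contain a hypothesis on the nodal set of $a$ which the variational theory does not need. One might expect such hypotheses to be technical. Our main result shows that they are so in dimension one, and that in higher dimension they cannot be dropped for any non-variational operator.

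\begin{theorem}\label{th-1.1}
Assume $(p_{*})$. The following statements are equivalent.
\begin{itemize}
\item[$(i)$] For every sign-changing $a\in\mathcal{C}^{\infty}(M)$ satisfying $(a_{*})$, problem \eqref{eq-1.1} with $\lambda=\lambda_{1}$ has a positive solution.
\item[$(ii)$] Either $b$ is a gradient, or $N=1$.
\end{itemize}
\end{theorem}

Both implications come from more precise results. From now on we identify $b$ with the associated $1$-form, so that $db$ is its curl.

\begin{theorem}\label{th-1.2}
Let $N\geq2$, assume $(p_{*})$ and suppose that $b$ is not a gradient. For every $\Lambda>\lambda_{1}$ there exists a sign-changing $a\in\mathcal{C}^{\infty}(M)$ satisfying $(a_{*})$ and such that problem \eqref{eq-1.1} has
\begin{itemize}
\item no positive solution, for every $\lambda\leq\lambda_{1}$;
\item exactly one positive solution, for every $\lambda\in\mathopen{]}\lambda_{1},\Lambda\mathclose{]}$.
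\end{itemize}
Moreover, $a<0$ on $\partial M$ and $\nabla a\neq0$ on $\{a=0\}\setminus\Sigma$, where $\Sigma$ is a single point if $db\not\equiv0$, and a smooth simple closed curve if $db\equiv0$.
\end{theorem}

\begin{theorem}\label{th-1.3}
Let $p>1$, $c\in\R$, and let $a\not\equiv0$ be a locally integrable $T$-periodic function. Equation \eqref{eq-1.2} has a positive $T$-periodic solution (in the Carath\'eodory sense) if and only if $a^{+}\not\equiv0$ and $\int_{0}^{T}a(t)\,dt<0$.
\end{theorem}

As an example, take the two-dimensional analogue of \eqref{eq-1.2},
\begin{equation*}
\Delta u+c\,\partial_{x_{1}}u+a(x)u^{p}=0, \qquad x\in\R^{2}/\mathbb{Z}^{2}.
\end{equation*}
For every $c\neq0$ and every $p>1$ there is a smooth sign-changing weight with negative mean for which this equation has no positive solution. As a second example, let $M$ be a ball and let $b=c\,(-x_{2},x_{1},0,\ldots,0)$ be an arbitrarily slow rotation. Then the existence theorem of \cite{BCN-94} becomes false if \eqref{eq-1.3} is allowed to fail at one point, however close $p$ is to $1$.

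In high dimension the same phenomenon occurs with weights of constant sign. Recall that, for $\lambda<\lambda_{1}$ and $a$ continuous, a positive solution exists for any drift if $\min a>0$, thanks to the estimates of Gidas and Spruck \cite{GiSp-81}. For non-negative weights a priori bounds are available in a smaller range of exponents (see \cite{Si-20}).

\begin{theorem}\label{th-1.4}
Let $N\geq5$, $\frac{N-1}{N-3}<p<\frac{N+2}{N-2}$ and $\lambda<\lambda_{1}$. If $b$ is not a gradient, there exists a H\"older continuous weight $a\geq0$, $a\not\equiv0$, such that \eqref{eq-1.1} has no positive solution.
\end{theorem}

The weights in Theorem~\ref{th-1.2} and Theorem~\ref{th-1.4} are positive in a thin tube around a spiral of infinite length, along which the circulation of $b$ diverges. Inside the tube the drift can be traded for a growing factor in the weight, and this produces an obstruction of Rellich--Pohozaev type (cf.~\cite{PuSe-86}), akin to the one of Esteban and Lions \cite{EsLi-82} for unbounded domains. For Theorem~\ref{th-1.2}, the errors on the walls of the tube are controlled by an estimate of Keller--Osserman type.

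For Theorem~\ref{th-1.3} we do not look for a bound on all the solutions. We prove instead that each \textit{connected component} of the set of positive solutions on $[0,T]$ is bounded. The tool is an analogue of the Crofton formula of integral geometry, which expresses the length of a curve through its intersections with geodesics (see \cite{AlFe-98,CoSa-24}). The final degree computation is in the spirit of \cite{BFZ-16,FeZa-15}.

\medskip

The paper is arranged as follows. In Section~\ref{section-2} we construct the spiral, prove the Pohozaev inequality and define the weight. The proof of Theorem~\ref{th-1.2} is completed in Section~\ref{section-3}. Section~\ref{section-4}, which can be read independently, contains the proof of Theorem~\ref{th-1.3}. In Section~\ref{section-5} we prove Theorem~\ref{th-1.1} and Theorem~\ref{th-1.4}, and we go back to equation \eqref{eq-1.4}.

\section{The geometric setting}\label{section-2}

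In this section and in the next one, $n:=N-1\geq1$ and $b$ is not a gradient. The letters $C$ and $d$ denote positive constants which may change from line to line.

\begin{lemma}\label{lem-2.1}
There exist a set $\Sigma$ in the interior of $M$, of the kind described in Theorem~\ref{th-1.2}, constants $\beta>0$ and $\delta\in\{2/3,1\}$, and a smooth unit speed curve $\Gamma\colon\mathopen{[}s_{0},+\infty\mathclose{[}\to M$ with $\dist(\Gamma(s),\Sigma)\to0$ as $s\to+\infty$, such that:
\begin{itemize}
\item[$(\Gamma_{1})$] each covariant derivative of $\Gamma'$ has at most polynomial growth in $s$;
\item[$(\Gamma_{2})$] $\dist(\Gamma(s),\Sigma)\geq s^{-3}$ and $\dist(\Gamma(s),\Gamma(t))\geq s^{-3}\min\{1,t-s\}$, for $t\geq s\geq s_{0}$;
\item[$(\Gamma_{3})$] $\int_{s_{0}}^{s}b\cdot\Gamma'=-(\beta+o(1))s^{\delta}$ as $s\to+\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
We define a curve $\gamma(\vartheta)$ for large $\vartheta$ and take as $\Gamma$ its arclength parametrization.

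Suppose first that $db\neq0$ at an interior point $x_{0}$, and set $\Sigma:=\{x_{0}\}$. We choose normal coordinates centered at $x_{0}$ such that $\partial_{1}b_{2}-\partial_{2}b_{1}=-2\beta_{0}<0$ at the origin, and we let
\begin{equation*}
\gamma(\vartheta):=\vartheta^{-1/4}(\cos\vartheta,\sin\vartheta,0,\ldots,0).
\end{equation*}
On the $(x_{1},x_{2})$-plane, $b$ is the sum of an exact form, of $-\beta_{0}(x_{1}dx_{2}-x_{2}dx_{1})$ and of a term $O(|x|^{2})$. Hence its integral along $\gamma$ up to $\vartheta$ is $-2\beta_{0}\vartheta^{1/2}+O(\vartheta^{1/4})$. Since $s\sim\frac43\vartheta^{3/4}$, we get $(\Gamma_{3})$ with $\delta=2/3$.

Suppose next that $db\equiv0$. As $b$ is not exact, it has nonzero integral on some closed curve in the interior of $M$. Putting this curve in general position and, if $N=2$, splitting it at the double points and rounding the corners, we obtain a smooth simple closed curve $\Sigma$ with the same property. Let $\gamma_{0}\colon\R\to\Sigma$ be a periodic unit speed parametrization, oriented so that the integral is negative. Let $E(\vartheta)$ be a unit normal field along $\gamma_{0}$, parallel for the normal connection (it need not be periodic). We set
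\begin{equation*}
\gamma(\vartheta):=\exp_{\gamma_{0}(\vartheta)}\bigl(\vartheta^{-1}E(\vartheta)\bigr).
\end{equation*}
Now $s\sim\vartheta$ and $(\Gamma_{3})$ holds with $\delta=1$.

In both cases every derivative of $\gamma$ is bounded and $|\gamma'|\geq\vartheta^{-1/4}/2$, which gives $(\Gamma_{1})$. The distance of $\gamma(\vartheta)$ from $\Sigma$ is $\vartheta^{-1/4}$ in the first case and $\vartheta^{-1}$ in the second. If $\Gamma(s)$ and $\Gamma(t)$ are at most half a turn apart, their distance is at least $(t-s)/C$. Otherwise their distances from $\Sigma$ differ by at least $s^{-2}/C$. This gives $(\Gamma_{2})$ for $s_{0}$ large.
\end{proof}

Let $E_{1}(s),\ldots,E_{n}(s)$ be an orthonormal frame of the normal bundle of $\Gamma$, parallel for the normal connection. For $s$ large and $y\in\R^{n}$ small we set
\begin{equation*}
F(s,y):=\exp_{\Gamma(s)}\Bigl(\sum_{i}y_{i}E_{i}(s)\Bigr), \qquad
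f(s,y):=\int_{s_{0}}^{s}b\cdot\Gamma'+\sum_{i}y_{i}\,b(\Gamma(s))\cdot E_{i}(s).
\end{equation*}
We call a smooth function of $(s,y)$ \textit{tempered} if each of its derivatives, including the one of order zero, is $O(s^{d})$ for some $d$. By $(\Gamma_{1})$, the function $f$, the map $F$ (read in a fixed finite atlas) and the pull-back metric $\mathsf{g}$ are tempered. On the axis $y=0$ the matrix $\mathsf{g}$ is the identity and $df=F^{*}b$.

For large constants $q$ and $S_{0}$, let
\begin{equation*}
\rho(s):=s^{-q}, \qquad \mathcal{T}:=\bigl\{(s,y)\colon s>S_{0},\ |y|<6\rho(s)\bigr\}.
\end{equation*}
Then $F$ is a diffeomorphism of $\mathcal{T}$ onto an open set which is disjoint from $\Sigma$ and stays away from $\partial M$. Indeed, $dF(s,0)$ is an isometry and the second derivatives of $F$ are $O(s^{d})$, so $F$ is an embedding on the ball of center $(s,0)$ and radius $s^{-d-1}$. If two points of $\mathcal{T}$ satisfy $F(s,y)=F(t,z)$, with $t\geq s$, then $(\Gamma_{2})$ gives $t-s\leq12s^{3-q}$. For $q>d+4$ both points lie in that ball, hence they coincide. By $(\Gamma_{2})$ we also have
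\begin{equation}\label{eq-2.1}
\dist(F(s,y),\Sigma)\geq s^{-3}/2 \quad\text{in }\mathcal{T}.
\end{equation}
We identify $\mathcal{T}$ with its image. Derivatives and integrals in the variables $(s,y)$ are the Euclidean ones.

If $u$ solves \eqref{eq-1.1}, the function $v:=e^{f/2}u$ satisfies
\begin{equation}\label{eq-2.2}
\dive(G\nabla v)+B\cdot\nabla v+(V+\lambda J)v+\alpha v^{p}=0 \quad\text{in }\mathcal{T},
\end{equation}
where $J:=\sqrt{\det\mathsf{g}}$, $G:=J\mathsf{g}^{-1}$, $B:=J(b-\mathsf{g}^{-1}\nabla f)$, $V:=Je^{f/2}L(e^{-f/2})$ and
\begin{equation}\label{eq-2.3}
\alpha:=Je^{-(p-1)f/2}\,a.
\end{equation}
The functions $J,G,B,V$ are tempered, with bounds which do not deteriorate when $q$ is increased. Moreover, $G-I$, $J-1$, $\partial_{s}G$, $\partial_{s}J$ and $B$ vanish on the axis, so they are $O(s^{d}|y|)$. We can therefore fix $q$ and $S_{0}\geq4$ so large that, in $\mathcal{T}$,
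\begin{equation}\label{eq-2.4}
|G-I|+|J-1|+|\partial_{s}G|+|\partial_{s}J|+|B|+\rho\,\bigl(|\nabla_{y}G|+|\nabla_{y}J|+|V|\bigr)\leq\frac1s.
\end{equation}
Finally, we set $\tau(s):=\beta s^{\delta}$ and $\omega(s):=\tau'(s)$. The function $\omega$ is positive and bounded and, as $s\to+\infty$,
\begin{equation}\label{eq-2.5}
f=-(1+o(1))\tau, \qquad s\,\omega(s)\to+\infty, \qquad \omega'(s)=O(1/s).
\end{equation}

\subsection{An auxiliary lemma}\label{section-2.1}

For an integer $j>S_{0}$ we consider the cell and its wall
\begin{equation*}
Q_{j}:=\{j<s<j+1,\ |y|<3\rho(s)\}, \qquad A_{j}:=Q_{j}\cap\{|y|>2\rho(s)\}.
\end{equation*}
With a positive solution we associate the energy density
\begin{equation*}
\mathcal{E}:=|\nabla v|^{2}+(1+|\lambda|)v^{2}+|\alpha|v^{p+1}.
\end{equation*}

\begin{lemma}\label{lem-2.2}
Let $\Lambda>0$, $\sigma>0$ and $\theta\in\R$ be such that
\begin{equation}\label{eq-2.6}
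\theta+\frac{n-2}{2}\,\sigma>0,
\end{equation}
and let $Y:=\partial_{s}-\sigma\omega(s)\,y\cdot\nabla_{y}$. There exist an integer $S\geq S_{0}+2$ and a constant $C$, both independent of the weight, with the following property. Suppose that $a$ is H\"older continuous on $M$, that $\alpha\in\mathcal{C}^{1}(\mathcal{T})$ and that
\begin{equation*}
\dive(\alpha Y)\geq(p+1)\theta\omega\alpha \quad\text{for } s>S,\ |y|<4\rho(s).
\leqno{(H)}
\end{equation*}
Then, for every positive solution of \eqref{eq-1.1} with $\lambda\leq\Lambda$ and every $j\geq S$,
\begin{equation}\label{eq-2.7}
\sum_{i\geq j}\int_{Q_{i}}\omega\Bigl(|\nabla v|^{2}+\frac{v^{2}}{\rho^{2}}\Bigr)
\leq C\int_{Q_{j}}\frac{\mathcal{E}}{\rho^{2}}+C\sum_{i>j}\int_{A_{i}}\frac{\mathcal{E}}{\rho^{2}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $0\leq\eta\leq1$ be a smooth function supported in $\{s\geq j,\ |y|\leq3\rho\}$, equal to $1$ on $\{s\geq j+1,\ |y|\leq2\rho\}$ and with $|\nabla\eta|\leq C/\rho$. We multiply \eqref{eq-2.2} by $-\eta\psi$, where $\psi:=Yv+\theta\omega v$, and integrate. Since $u\in\mathcal{C}^{1}(M)$ and $a$ is bounded, $\mathcal{E}=O(s^{d}e^{f})$ decays faster than any power of $s$. Hence, as one sees by cutting off at a large value of $s$, the integrations by parts below give no contribution at infinity. We write $\simeq$ for equality up to terms bounded by $C\int|\nabla\eta|\,\mathcal{E}$.

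For the principal part we use the identity
\begin{equation*}
G\nabla v\cdot\nabla(Yv)=\sum_{k}(G\nabla v\cdot\nabla Y^{k})\,\partial_{k}v+\frac12Y(G\nabla v\cdot\nabla v)-\frac12(YG)\nabla v\cdot\nabla v.
\end{equation*}
Since $\dive Y=-n\sigma\omega$, by \eqref{eq-2.4} and \eqref{eq-2.5} we obtain
\begin{align*}
\int G\nabla v\cdot\nabla(\eta\psi)\simeq{}&\int\eta\,\omega\Bigl[\Bigl(\theta+\frac{n\sigma}{2}\Bigr)|\nabla v|^{2}-\sigma|\nabla_{y}v|^{2}\Bigr]\\
&+\int\eta\,O(1/s)\bigl(|\nabla v|^{2}+v^{2}\bigr).
\end{align*}
The square bracket is a positive definite quadratic form, by \eqref{eq-2.6}. Again by \eqref{eq-2.4},
\begin{equation*}
|(B\cdot\nabla v+Vv)\psi|\leq\frac{C}{s}\Bigl(|\nabla v|^{2}+\frac{v^{2}}{\rho^{2}}\Bigr).
\end{equation*}
The two remaining terms are
\begin{align*}
-\lambda\int\eta Jv\psi&\simeq-\lambda\int\eta\Bigl[\Bigl(\theta+\frac{n\sigma}{2}\Bigr)\omega+O(1/s)\Bigr]v^{2},\\
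-\int\eta\,\alpha v^{p}\psi&\simeq\frac{1}{p+1}\int\eta\,\bigl[\dive(\alpha Y)-(p+1)\theta\omega\alpha\bigr]v^{p+1}.
\end{align*}
The second right-hand side is non-negative by $(H)$. The first one is non-negative if $\lambda\leq0$ and $S$ is large, while for $0\leq\lambda\leq\Lambda$ its absolute value is at most $C\int\eta v^{2}/(s\rho^{2})$. Setting $\mathcal{U}:=\bigcup_{i\geq j}Q_{i}$ and $\mathcal{W}:=Q_{j}\cup\bigcup_{i>j}A_{i}$, and noting that $\eta=1$ on $\mathcal{U}\setminus\mathcal{W}$, we conclude that
\begin{equation}\label{eq-2.8}
\int_{\mathcal{U}}\omega|\nabla v|^{2}\leq C\int_{\mathcal{U}}\frac1s\Bigl(|\nabla v|^{2}+\frac{v^{2}}{\rho^{2}}\Bigr)+C\int_{\mathcal{W}}\frac{\mathcal{E}}{\rho}.
\end{equation}
On each cross-section we have the Poincar\'e inequality
\begin{equation*}
\int_{|y|<3\rho}\frac{v^{2}}{\rho^{2}}\,dy\leq C\int_{|y|<3\rho}|\nabla_{y}v|^{2}\,dy+C\int_{2\rho<|y|<3\rho}\frac{v^{2}}{\rho^{2}}\,dy.
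\end{equation*}
So we may add $\int_{\mathcal{U}}\omega v^{2}/\rho^{2}$ to the left-hand side of \eqref{eq-2.8}, if we enlarge $C$ and replace $\mathcal{E}/\rho$ with $\mathcal{E}/\rho^{2}$. As $s\,\omega(s)\to+\infty$, for $S$ large the first term on the right is absorbed, and \eqref{eq-2.7} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th-1.2}: the weight and the general strategy}\label{section-2.2}

Let $\Lambda>\lambda_{1}$ be given. We set
\begin{equation*}
\kappa:=\frac{p-1}{4}, \qquad \theta:=\frac{\kappa-(n+2)\sigma}{p+1},
\end{equation*}
with $\sigma>0$ so small that \eqref{eq-2.6} holds, and we take $S$ from Lemma~\ref{lem-2.2}. For $\eps\geq0$ we define
\begin{equation*}
m(s):=\eps\,(s-S-3)\,e^{-2\sigma\tau(s)}, \qquad \alpha_{\eps}(s,y):=e^{\kappa\tau(s)}\bigl(m(s)-|y|^{2}\bigr).
\end{equation*}
We always suppose $\eps$ so small that $m\leq\rho^{2}/2$. A direct computation gives
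\begin{equation}\label{eq-2.9}
Y\alpha_{\eps}=(\kappa-2\sigma)\omega\alpha_{\eps}+\eps e^{(\kappa-2\sigma)\tau},
\end{equation}
so that $\alpha_{\eps}$ satisfies $(H)$.

Let $\mathcal{K}:=\{s\geq S,\ |y|\leq4\rho\}$, and let $0\leq\chi\leq1$ be a tempered function equal to $1$ on $\mathcal{K}$ and supported in $\{s\geq S-1,\ |y|\leq5\rho\}$. The set $\mathcal{K}\cup\Sigma$ is closed in $M$, hence it is the zero set of a smooth function $h\geq0$. Our weight is
\begin{equation*}
a_{\eps}:=\chi\,J^{-1}e^{(p-1)f/2}\alpha_{\eps}-h,
\end{equation*}
where the first term is extended by zero outside $\mathcal{T}$.

This first term is smooth on $M\setminus\Sigma$. Since $(p-1)f/2+\kappa\tau=-(\kappa+o(1))\tau$, each of its derivatives decays faster than any power of $s$. The same is true for the derivatives in a fixed atlas of $M$, because those of $F^{-1}$ have polynomial growth. By \eqref{eq-2.1}, they all vanish to infinite order at $\Sigma$. Therefore $a_{\eps}\in\mathcal{C}^{\infty}(M)$.

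Outside $\mathcal{K}\cup\Sigma$ we have $a_{\eps}<0$. On $\mathcal{K}$ the function $\alpha$ in \eqref{eq-2.3} is $\alpha_{\eps}$. Hence, for $\eps>0$, the weight is positive exactly in the tube $\{|y|^{2}<m(s)\}$, and \eqref{eq-2.9} shows that $\nabla a_{\eps}\neq0$ at every zero not in $\Sigma$. Finally,
\begin{equation}\label{eq-2.10}
\|a_{\eps}-a_{0}\|_{\infty}\leq C\eps, \qquad a_{0}<0\ \text{ a.e.~in } M,
\end{equation}
so $(a_{*})$ holds for $\eps$ small.

It remains to count the solutions. We shall prove that if a solution is not too large on three consecutive cells, the negative part of the weight forces a much better bound on the middle one. Lemma~\ref{lem-2.2} transfers this bound to the next cell. By induction, no solution is large anywhere in the tube. At that point the problem is a regular perturbation of the logistic problem with weight $a_{0}$.

\section{Proof of Theorem~\ref{th-1.2}: the technical details}\label{section-3}

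Throughout the section $u$ is a positive solution of \eqref{eq-1.1} with $a=a_{\eps}$ and $\lambda\leq\Lambda$. The constants $C$ and $d$ do not depend on $u$, $\lambda$, $\eps$ or $j$. We set
\begin{equation*}
r:=\frac{p+1}{p-1}, \qquad W:=e^{\kappa\tau}m^{+}v^{p-1}\,\mathbf{1}_{\{|y|<\rho\}}, \qquad \nu_{j}:=\|W\|_{L^{r}(Q_{j})}.
\end{equation*}
By $(p_{*})$ we have $r>N/2$, and there is a constant $C_{0}$ such that
\begin{equation}\label{eq-3.1}
\|\phi\|_{L^{p+1}}^{2}\leq C_{0}\|\nabla\phi\|_{L^{2}}^{2}
\end{equation}
for every $\phi\in H^{1}(\R^{N})$ supported in a ball of radius $10$.

\subsection{Local estimates}\label{section-3.1}

\begin{lemma}\label{lem-3.1}
Let $\nu_{*}:=1/(24C_{0})$. For every $j\geq S+1$ it holds that
\begin{equation*}
\int_{A_{j}}\mathcal{E}\leq Cj^{d}e^{-\tau(j)/2}.
\end{equation*}
If $\nu_{j-1},\nu_{j},\nu_{j+1}\leq\nu_{*}$, the same bound holds for $\int_{Q_{j}}\mathcal{E}$.
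\end{lemma}

\begin{proof}
Let $0\leq\zeta\leq1$ be smooth and supported in $\{j-1<s<j+2,\ |y|<4\rho\}$, with $|\nabla\zeta|\leq Cj^{q}$. For the first assertion we take $\zeta=1$ on $A_{j}$ and $\zeta=0$ for $|y|\leq\rho$. For the second one we take $\zeta=1$ on $Q_{j}$. We fix $t\in\mathopen{]}0,1\mathclose{[}$ with $4t<p-1$, then an integer $\ell\geq1$ with $(\ell-1/t)(p+1)\geq2\ell$, and we set $\eta:=\zeta^{\ell}$.

Multiplying \eqref{eq-2.2} by $\eta^{2}v$ and using \eqref{eq-2.4}, we find
\begin{equation*}
\frac12\int|\nabla(\eta v)|^{2}+\frac{\lambda^{-}}{2}\int\eta^{2}v^{2}\leq\int\alpha\,\eta^{2}v^{p+1}+Cj^{2q}\int\zeta^{2\ell-2}v^{2}.
\end{equation*}
Since $m\leq|y|^{2}/2$ for $|y|\geq\rho$, on $\mathcal{K}$ we have
\begin{equation*}
\alpha v^{p+1}\leq2Wv^{2}-\tfrac14\bigl(|\alpha|+e^{\kappa\tau}|y|^{2}\bigr)v^{p+1}.
\end{equation*}
In the first case $W\eta=0$. In the second case, H\"older's inequality and \eqref{eq-3.1} give $2\int W\eta^{2}v^{2}\leq\frac14\int|\nabla(\eta v)|^{2}$. In both cases,
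\begin{equation}\label{eq-3.2}
\begin{aligned}
X&:=\int\Bigl[|\nabla(\eta v)|^{2}+\lambda^{-}\eta^{2}v^{2}+\bigl(|\alpha|+e^{\kappa\tau}|y|^{2}\bigr)\eta^{2}v^{p+1}\Bigr]\\
&\leq Cj^{2q}\int\zeta^{2\ell-2}v^{2}.
\end{aligned}
\end{equation}
Now we write
\begin{equation*}
\zeta^{2\ell-2}v^{2}=(\eta v)^{2(1-t)}\,\Bigl(\zeta^{\ell-1/t}|y|^{\frac{2}{p+1}}v\Bigr)^{2t}\,|y|^{-\frac{4t}{p+1}}
\end{equation*}
and apply H\"older's inequality with the exponents $\frac{p+1}{2(1-t)}$, $\frac{p+1}{2t}$ and $r$. The function $|y|^{-4t/(p-1)}$ is locally integrable, and $|\tau-\tau(j)|\leq C$ on the support of $\zeta$. By \eqref{eq-3.1} and the choice of $\ell$, we get
\begin{equation*}
\int\zeta^{2\ell-2}v^{2}\leq CX^{1-t}\bigl(e^{-\kappa\tau(j)}X\bigr)^{\frac{2t}{p+1}}.
\end{equation*}
The total exponent of $X$ is $1-t/r$. Hence \eqref{eq-3.2} yields
\begin{equation*}
X\leq Cj^{2qr/t}e^{-2\kappa\tau(j)/(p-1)}=Cj^{d}e^{-\tau(j)/2}.
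\end{equation*}
By Poincar\'e's inequality, the integral of $\mathcal{E}$ over $\{\zeta=1\}$ is at most $CX$. The lemma follows.
\end{proof}

\subsection{Propagation along the spiral}\label{section-3.2}

\begin{lemma}\label{lem-3.2}
If $\eps$ is sufficiently small, independently of $u$ and of $\lambda\leq\Lambda$, then
\begin{equation*}
\|a_{\eps}^{+}u^{p-1}\|_{L^{r}(M)}\leq C\eps.
\end{equation*}
\end{lemma}

\begin{proof}
Since $m\leq0$ for $s\leq S+3$, we have $\nu_{S}=\nu_{S+1}=\nu_{S+2}=0$. Suppose that $\nu_{j-1},\nu_{j},\nu_{j+1}\leq\nu_{*}$ for some $j\geq S+1$. Lemma~\ref{lem-2.2} and Lemma~\ref{lem-3.1} give
\begin{equation*}
\sum_{i\geq j}\int_{Q_{i}}\omega\Bigl(|\nabla v|^{2}+\frac{v^{2}}{\rho^{2}}\Bigr)\leq C\sum_{i\geq j}i^{d}e^{-\tau(i)/2}\leq Cj^{d+1}e^{-\tau(j)/2}.
\end{equation*}
Let $\zeta$ be a cut-off function equal to $1$ on $Q':=Q_{j+2}\cap\{|y|<\rho\}$ and supported in $\{j+1<s<j+4,\ |y|<3\rho\}$, with $|\nabla\zeta|\leq C/\rho$. Applying \eqref{eq-3.1} to $\zeta v$, and recalling that $1/\omega\leq Cs$, we obtain
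\begin{equation*}
\|v\|_{L^{p+1}(Q')}^{p-1}\leq Cj^{d}e^{-(p-1)\tau(j)/4}=Cj^{d}e^{-\kappa\tau(j)}.
\end{equation*}
The exponential factor cancels the one in the definition of $W$, so that
\begin{equation}\label{eq-3.3}
\nu_{j+2}\leq Cj^{d}\max_{[j+2,j+3]}m^{+}\leq C\eps\,j^{d+1}e^{-2\sigma\tau(j)}.
\end{equation}
If $\eps$ is small, the right-hand side is below $\nu_{*}$ for all $j$. By induction, \eqref{eq-3.3} holds for every $j\geq S+1$, and therefore $\sum_{j}\nu_{j}\leq C\eps$. To conclude, we observe that $a_{\eps}^{+}=0$ outside $\mathcal{K}$, while $a_{\eps}^{+}u^{p-1}=J^{-1}\alpha^{+}v^{p-1}\leq2W$ in $\mathcal{K}$.
\end{proof}

\subsection{Counting the solutions}\label{section-3.3}

We proceed in four steps, decreasing $\eps$ when necessary. Integrals are now over $M$.

\smallskip
\noindent
\textit{Step 1. Uniform bounds. }
We multiply \eqref{eq-1.1} by $u$. By Lemma~\ref{lem-3.2} we have $\int a_{\eps}^{+}u^{p+1}\leq C\eps\|u\|_{H^{1}}^{2}$, hence
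\begin{equation}\label{eq-3.4}
\|u\|_{H^{1}}^{2}+\lambda^{-}\|u\|_{L^{2}}^{2}+\int a_{\eps}^{-}u^{p+1}\leq C\|u\|_{L^{2}}^{2}.
\end{equation}
In particular $|\lambda|\leq C$. Moreover, $-Lu\leq(\Lambda+a_{\eps}^{+}u^{p-1})u$, with a potential bounded in $L^{r}$ and $r>N/2$. So Moser's iteration gives $\|u\|_{\infty}\leq C\|u\|_{L^{2}}$.

Suppose that $\|u_{k}\|_{L^{2}}\to\infty$ for a sequence of solutions with $\eps_{k}\to0$. By \eqref{eq-3.4}, a subsequence of $u_{k}/\|u_{k}\|_{L^{2}}$ converges in $L^{2}$ and a.e.~to some $z\not\equiv0$. Dividing \eqref{eq-3.4} by $\|u_{k}\|_{L^{2}}^{p+1}$ and using Fatou's lemma, we get $\int|a_{0}|z^{p+1}=0$, against \eqref{eq-2.10}. Thus $\|u\|_{\infty}\leq C$ for all small $\eps$.

\smallskip
\noindent
\textit{Step 2. Nonexistence for $\lambda\leq\lambda_{1}$. }
Consider any sequence of positive solutions $u_{k}$, with $\eps_{k}\to0$ and $\lambda=\lambda^{k}\leq\Lambda$. By Step~1 and elliptic estimates, along a subsequence,
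\begin{equation*}
\lambda^{k}\to\bar\lambda, \qquad t_{k}:=\|u_{k}\|_{\infty}^{p-1}\to\bar t\geq0, \qquad z_{k}:=u_{k}/\|u_{k}\|_{\infty}\to z \ \text{ in }\mathcal{C}^{1}(M),
\end{equation*}
with $z\geq0$ and $\|z\|_{\infty}=1$. Testing the equation with $\varphi^{*}$, we find
\begin{equation}\label{eq-3.5}
\frac{\lambda^{k}-\lambda_{1}}{t_{k}}=-\frac{\int a_{\eps_{k}}z_{k}^{p}\varphi^{*}}{\int z_{k}\varphi^{*}}\longrightarrow K(z):=\frac{\int|a_{0}|z^{p}\varphi^{*}}{\int z\varphi^{*}}>0.
\end{equation}
Hence $\lambda^{k}>\lambda_{1}$ for large $k$. This proves that, for $\eps$ small, there is no positive solution with $\lambda\leq\lambda_{1}$.

\smallskip
\noindent
\textit{Step 3. Uniqueness for $\lambda_{1}<\lambda\leq\Lambda$. }
Suppose that, with $\eps_{k}\to0$, there are two positive solutions $u_{k}\neq\tilde u_{k}$ for the same $\lambda^{k}$. We apply Step~2 to both sequences. The function $\phi_{k}:=(u_{k}-\tilde u_{k})/\|u_{k}-\tilde u_{k}\|_{\infty}$ solves
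\begin{equation}\label{eq-3.6}
L\phi_{k}+\lambda^{k}\phi_{k}+p\,a_{\eps_{k}}\xi_{k}^{p-1}\phi_{k}=0, \qquad \mathcal{B}\phi_{k}=0,
\end{equation}
with $\xi_{k}$ between $u_{k}$ and $\tilde u_{k}$. Along a subsequence, $\phi_{k}\to\phi$ uniformly and $\|\phi\|_{\infty}=1$.

If $\bar\lambda>\lambda_{1}$, then by \eqref{eq-3.5} both $u_{k}$ and $\tilde u_{k}$ converge to positive solutions of the logistic problem \eqref{eq-1.1} with $a=a_{0}$ and $\lambda=\bar\lambda$. By the classical comparison argument, this problem has at most one positive solution, say $\bar u$. The principal eigenvalue of $-L-\bar\lambda+|a_{0}|\bar u^{p-1}$ is zero, so that of $-L-\bar\lambda+p|a_{0}|\bar u^{p-1}$ is positive. But $\phi$ lies in the kernel of the latter operator, a contradiction.

If $\bar\lambda=\lambda_{1}$, then by \eqref{eq-3.5} both sequences tend to zero. Hence $z=\tilde z=\varphi$ and $\phi=\pm\varphi$. Using \eqref{eq-3.5} again, we get $\tilde t_{k}/t_{k}\to1$, so $\xi_{k}^{p-1}/t_{k}\to\varphi^{p-1}$ uniformly. We test \eqref{eq-3.6} with $\varphi^{*}$, divide by $t_{k}$ and pass to the limit. This gives $K(\varphi)=pK(\varphi)$, which is impossible.

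\smallskip
\noindent
\textit{Step 4. Existence for $\lambda_{1}<\lambda\leq\Lambda$. }
Let $\lambda(t)$ be the principal eigenvalue of $-L+t|a_{0}|$, with Neumann conditions if $\partial M\neq\emptyset$. Then $\lambda(t)\to+\infty$ as $t\to+\infty$. Otherwise the $L^{2}$-normalized eigenfunctions would be bounded in $H^{1}$ and would accumulate at a nonzero function vanishing where $a_{0}\neq0$. We fix $t>0$ with $\lambda(t)\geq\Lambda+1$ and normalize the positive eigenfunction $U$ by $\min U^{p-1}=t$. For $\eps$ small and $\lambda\leq\Lambda$,
\begin{equation*}
LU+\lambda U+a_{\eps}U^{p}\leq\bigl(-1+C\eps\,U^{p-1}\bigr)U\leq0.
\end{equation*}
So $U$ is an upper solution of \eqref{eq-1.1}. For $\lambda>\lambda_{1}$, a small multiple of $\varphi$ is a lower solution below $U$, and a positive solution lies between them. The proof of Theorem~\ref{th-1.2} is complete.
\qed

\section{The periodic problem in dimension one}\label{section-4}

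In this section we prove Theorem~\ref{th-1.3}; the notation of the previous two sections is no longer in force. The necessity part is well known (see \cite{FeZa-15}). It follows from the identities $\int_{0}^{T}au^{p}=0$ and $\int_{0}^{T}a=-p\int_{0}^{T}u^{-p-1}(u')^{2}$.

So let $a^{+}\not\equiv0$ and $\int_{0}^{T}a<0$. After a translation, we may assume that $0$ is a Lebesgue point of $a$ with $a(0)>0$. When we deal with Cauchy problems, $u^{p}$ stands for $|u|^{p-1}u$.

\subsection{Auxiliary lemmas}\label{section-4.1}

By an \textit{arc} we mean a positive solution $w$ of \eqref{eq-1.2} on an interval $I_{w}\subseteq[0,T]$ which has no extension, as a positive solution, to a larger subinterval of $[0,T]$. An arc is \textit{complete} if $I_{w}=[0,T]$. No boundary condition is imposed.

\begin{lemma}\label{lem-4.1}
At an endpoint of $I_{w}$ which does not belong to $I_{w}$, an arc $w$ tends to $0$ or to $+\infty$. Moreover, there is $R>0$ such that, for every complete arc $u$, both $(u(0),u'(0))$ and $(u(T),u'(T))$ belong to $\mathcal{R}:=\mathopen{]}0,R\mathclose{[}\times\mathopen{]}-R,R\mathclose{[}$.
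\end{lemma}

\begin{proof}
Let $t_{*}$ be such an endpoint. If $w$ has no limit in $[0,+\infty]$ at $t_{*}$, it has local minimum points $t_{k}\to t_{*}$ with $w(t_{k})$ bounded. Since $w'(t_{k})=0$, the local existence theorem extends $w$ across $t_{*}$, which is absurd. If the limit is finite and positive, then $w'$ has a finite limit too, against the maximality of $I_{w}$.

Suppose now that $\rho_{k}:=u_{k}(0)+|u_{k}'(0)|^{2/(p+1)}\to\infty$ for a sequence of complete arcs. Set $h_{k}:=\rho_{k}^{-(p-1)/2}$ and $z_{k}(t):=u_{k}(h_{k}t)/\rho_{k}$. Then
\begin{equation*}
z_{k}''+ch_{k}z_{k}'+a(h_{k}t)z_{k}^{p}=0, \qquad z_{k}(0)+|z_{k}'(0)|^{2/(p+1)}=1,
\end{equation*}
and $a(h_{k}\,\cdot)\to a(0)$ in $L^{1}_{\rm loc}$. By continuous dependence, a subsequence of $z_{k}$ converges locally uniformly on $\mathopen{[}0,+\infty\mathclose{[}$ to a nontrivial solution of $z''+a(0)|z|^{p-1}z=0$. All such solutions oscillate, which contradicts $z_{k}>0$. At $T$ we argue in the same way, backward in time.
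\end{proof}

Let $D\subseteq\mathcal{R}$ be the open set of the initial data of the complete arcs. For $t_{0}\in\{0,T\}$, let $\mathcal{A}_{t_{0}}$ be the set of the arcs which are defined at $t_{0}$ and satisfy $(x,y):=(w(t_{0}),w'(t_{0}))\in\mathcal{R}$. We endow $\mathcal{A}_{t_{0}}$ with the measure $e^{ct_{0}}dx\,dy$. By Lemma~\ref{lem-4.1}, $\mathcal{A}_{0}\cap\mathcal{A}_{T}$ is the set of all complete arcs. On this set the two measures agree, because the Poincar\'e map has Jacobian $e^{-cT}$. They define, therefore, a \textit{finite} measure $\mathfrak{m}$ on $\mathcal{A}:=\mathcal{A}_{0}\cup\mathcal{A}_{T}$. Notice that any $w\in\mathcal{A}$ which is defined at $t_{0}$ belongs to $\mathcal{A}_{t_{0}}$.

For a complete arc $u$ and an arc $w\neq u$, let $Z(u,w)$ be the number of zeros of $u-w$ in $I_{w}\cap\mathopen{]}0,T\mathclose{[}$. These zeros are simple and, by Lemma~\ref{lem-4.1}, they lie in a compact subset of $I_{w}$. Hence $Z(u,w)$ is finite and lower semicontinuous in $w$. We also set
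\begin{equation*}
E(u):=\int_{0}^{T}e^{ct}(u')^{2}\,dt, \qquad \mathcal{J}(u):=\frac12E(u)-\frac{1}{p+1}\int_{0}^{T}e^{ct}a\,u^{p+1}\,dt.
\end{equation*}
Multiplying \eqref{eq-1.2} by $e^{ct}u$ and using Lemma~\ref{lem-4.1}, we see that, for all complete arcs,
\begin{equation}\label{eq-4.1}
\Bigl|\,2\mathcal{J}(u)-\frac{p-1}{p+1}\,E(u)\Bigr|\leq C.
\end{equation}

\begin{lemma}\label{lem-4.2}
There is a constant $C$ such that $Z(u,w)\leq C\bigl(1+\sqrt{E(u)}\,\bigr)$ for every complete arc $u$ and every arc $w\neq u$.
\end{lemma}

\begin{proof}
Let $I$ be an interval between two consecutive zeros on which $\phi:=u-w$ is positive. We claim that
\begin{equation}\label{eq-4.2}
|I|\int_{I}\bigl(|a|+(u')^{2}\bigr)\geq1/C.
\end{equation}
Note that $\max_{I}\phi^{2}\leq|I|\int_{I}(\phi')^{2}$ and that
\begin{equation}\label{eq-4.3}
\int_{I}e^{ct}(\phi')^{2}=\int_{I}e^{ct}a\,(u^{p}-w^{p})\phi.
\end{equation}
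If $\max_{I}u\leq2$, the last integral is at most $C\max_{I}\phi^{2}\int_{I}|a|$, and \eqref{eq-4.2} follows. If $\min_{I}u<1$ and $\max_{I}u>2$, then $|I|\int_{I}(u')^{2}\geq1$.

It remains to consider the case $u\geq1$ on $I$. Let $x:=\phi/u\in[0,1]$ and $P(x):=x(1-(1-x)^{p})$, so that $(u^{p}-w^{p})\phi=u^{p+1}P(x)$. Since $e^{ct}au^{p}=-(e^{ct}u')'$, the right-hand side of \eqref{eq-4.3} equals
\begin{equation*}
\int_{I}e^{ct}u'\,\bigl(uP(x)\bigr)'=\int_{I}e^{ct}\Bigl[\bigl(P(x)-xP'(x)\bigr)(u')^{2}+P'(x)\,u'\phi'\Bigr].
\end{equation*}
We have $|P(x)-xP'(x)|\leq px^{2}$, $|P'(x)|\leq2px$ and $x\leq\phi$. Young's inequality gives $\int_{I}(\phi')^{2}\leq C\max_{I}\phi^{2}\int_{I}(u')^{2}$, and the claim is proved.

We take square roots in \eqref{eq-4.2} and sum over all such intervals. By the Cauchy--Schwarz inequality, their number is at most $C(1+E(u))^{1/2}$. As $\phi$ changes sign at each zero, the lemma follows.
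\end{proof}

The next lemma is the Crofton formula mentioned in the Introduction.

\begin{lemma}\label{lem-4.3}
The quantity
\begin{equation*}
2\mathcal{J}(u)-\int_{\mathcal{A}}Z(u,w)\,d\mathfrak{m}(w)
\end{equation*}
is constant when $(u(0),u'(0))$ varies in a connected component of $D$.
\end{lemma}

\begin{proof}
It is enough to consider the complete arcs $u_{\xi}$, $\xi\in[0,1]$, whose initial data describe a segment in $D$. For $t_{0}\in\{0,T\}$, the functions $x_{t_{0}}(\xi):=u_{\xi}(t_{0})$ and $y_{t_{0}}(\xi):=u_{\xi}'(t_{0})$ are of class $\mathcal{C}^{1}$; a dot denotes $d/d\xi$. Since \eqref{eq-1.2} is the Euler--Lagrange equation of $\mathcal{J}$,
\begin{equation}\label{eq-4.4}
\mathcal{J}(u_{1})-\mathcal{J}(u_{0})=\int_{0}^{1}\bigl(e^{cT}y_{T}\,\dot x_{T}-y_{0}\,\dot x_{0}\bigr)\,d\xi.
\end{equation}
Almost every $w\in\mathcal{A}$ is different from all the $u_{\xi}$. By Sard's lemma we may also suppose that, for each $t_{0}\in\{0,T\}\cap I_{w}$, the number $w(t_{0})$ is a regular value of $x_{t_{0}}$, different from $x_{t_{0}}(0)$ and $x_{t_{0}}(1)$.

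For such a $w$, the zeros of $u_{\xi}-w$ are simple and stay in a fixed compact subset of $I_{w}$. Hence $Z(u_{\xi},w)$ changes only when a zero crosses some $t_{0}\in\{0,T\}$, that is, when $x_{t_{0}}(\xi)=w(t_{0})$. At that moment the zero has velocity $\dot x_{t_{0}}/(w'(t_{0})-y_{t_{0}})$. Therefore
\begin{equation*}
Z(u_{1},w)-Z(u_{0},w)=\mathcal{N}_{0}(w)-\mathcal{N}_{T}(w),
\end{equation*}
where $\mathcal{N}_{t_{0}}(w):=0$ if $w\notin\mathcal{A}_{t_{0}}$ and, otherwise,
\begin{equation*}
\mathcal{N}_{t_{0}}(w):=\sum_{\xi\colon x_{t_{0}}(\xi)=w(t_{0})}\sgn\dot x_{t_{0}}(\xi)\,\sgn\bigl(w'(t_{0})-y_{t_{0}}(\xi)\bigr).
\end{equation*}
By Lemma~\ref{lem-4.1}, the curve $(x_{t_{0}},y_{t_{0}})$ lies in $\mathcal{R}$, so that $\int_{-R}^{R}\sgn(y-y_{t_{0}})\,dy=-2y_{t_{0}}$. The one-dimensional area formula then gives
\begin{equation*}
\int_{\mathcal{A}}\mathcal{N}_{t_{0}}\,d\mathfrak{m}=-2e^{ct_{0}}\int_{0}^{1}y_{t_{0}}\,\dot x_{t_{0}}\,d\xi.
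\end{equation*}
A comparison with \eqref{eq-4.4} ends the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th-1.3}}\label{section-4.2}

Let $u$ be the solution of \eqref{eq-1.2} with $(u(0),u'(0))=(x,y)$. Whenever it exists on $[0,T]$, we set
\begin{equation*}
\Psi(x,y)=(\Psi_{1},\Psi_{2}):=\Bigl(u(T)-u(0),\ -\int_{0}^{T}a\,u^{p}\,dt\Bigr).
\end{equation*}
Since $\Psi_{2}=u'(T)-u'(0)+c\Psi_{1}$, we have to find a zero of $\Psi$ in $D$.

\smallskip
\noindent
\textit{Step 1. The degree near the origin. }
As $(x,y)\to0$ we have, uniformly on $[0,T]$,
\begin{equation}\label{eq-4.5}
u(t)=x+y\int_{0}^{t}e^{-c\xi}\,d\xi+O\bigl((|x|+|y|)^{p}\bigr).
\end{equation}
Consider the triangle $\mathcal{V}:=\{0<x<x_{*},\ |y|<\gamma x\}$, where we choose first $\gamma>0$ and then $x_{*}>0$ small. On $\overline{\mathcal{V}}\setminus\{0\}$ the ratio $u/x$ is uniformly close to $1$. Hence this set is contained in $D$, and $\Psi_{2}>0$ on it, because $\int_{0}^{T}a<0$. By \eqref{eq-4.5}, we also have $\pm\Psi_{1}>0$ for $y=\pm\gamma x$, $0<x\leq x_{*}$.

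Let $\vartheta>0$ be smaller than the minimum of $\Psi_{2}$ on the side $x=x_{*}$. The linear homotopy between $\Psi-(0,\vartheta)$ and $(y,x-x_{*}/2)$ does not vanish on $\partial\mathcal{V}$. Thus the Brouwer degree is
\begin{equation}\label{eq-4.6}
\deg(\Psi,\mathcal{V},(0,\vartheta))=-1.
\end{equation}

\smallskip
\noindent
\textit{Step 2. The degree on a component. }
Let $D_{0}$ be the connected component of $D$ which contains $\overline{\mathcal{V}}\setminus\{0\}$. By \eqref{eq-4.1}, Lemma~\ref{lem-4.3}, Lemma~\ref{lem-4.2} and the finiteness of $\mathfrak{m}$,
\begin{equation*}
E(u)\leq C+C\sqrt{E(u)} \quad\text{for all }(x,y)\in D_{0}.
\end{equation*}
The corresponding arcs are therefore uniformly bounded. It follows that $\Psi$ is defined and continuous on the compact set $\overline{D_{0}}$.

If $(x,y)\in\partial D_{0}$, then $(x,y)\notin D$, so $u$ is non-negative and vanishes somewhere. If $(x,y)\neq0$, its zeros are simple, hence they can only be at $0$ or at $T$. If moreover $\Psi_{1}=0$, then $u(0)=u(T)=0$ and $u'(0)>0>u'(T)$. We have shown that
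\begin{equation}\label{eq-4.7}
\Psi_{2}<0 \quad\text{on }\ \{\Psi_{1}=0\}\cap\partial D_{0}\setminus\{0\}.
\end{equation}
As $\Psi(0)=0$, no point $(0,\vartheta)$ with $\vartheta>0$ belongs to $\Psi(\partial D_{0})$. Since $\Psi$ is bounded on $D_{0}$, we get
\begin{equation}\label{eq-4.8}
\deg(\Psi,D_{0},(0,\vartheta))=0, \quad\forall\,\vartheta>0.
\end{equation}

\smallskip
\noindent
\textit{Step 3. Conclusion. }
By \eqref{eq-4.6} and \eqref{eq-4.8}, for each small $\vartheta>0$ the equation $\Psi=(0,\vartheta)$ has a solution in $D_{0}\setminus\overline{\mathcal{V}}$. These solutions stay away from the origin. Indeed, by \eqref{eq-4.5}, a point of $D_{0}$ close to the origin with $\Psi_{1}=0$ satisfies $|y|\leq Cx^{p}$, so it lies in $\mathcal{V}$. Letting $\vartheta\to0^{+}$, we find a zero of $\Psi$ in $\overline{D_{0}}\setminus\{0\}$. By \eqref{eq-4.7}, it belongs to $D_{0}$.
\qed

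\section{Related results}\label{section-5}

\subsection{Proof of Theorem~\ref{th-1.1}}\label{section-5.1}

Theorem~\ref{th-1.2} shows that $(i)$ implies $(ii)$.

If $b=\nabla f_{0}$, we recall the argument of \cite{BCN-95}. In this case we can take $\varphi^{*}=e^{f_{0}}\varphi$. One minimizes $\int e^{f_{0}}(|\nabla u|^{2}-\lambda_{1}u^{2})$ in $H^{1}$ (in $H^{1}_{0}$ for the Dirichlet problem), under the constraint $\int e^{f_{0}}a|u|^{p+1}=1$. An unbounded minimizing sequence would, after normalization, accumulate at a nonzero multiple of $\varphi$ and give $\int e^{f_{0}}a\varphi^{p+1}=0$, against $(a_{*})$. So the minimum is attained. It is positive, since no multiple of $\varphi$ satisfies the constraint. A suitable multiple of a non-negative minimizer is a positive solution.

It remains to consider the case in which $N=1$ and $b$ is not a gradient. Then $M=\R/T\mathbb{Z}$ and $c:=\frac1T\int_{0}^{T}b\neq0$. The function
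\begin{equation*}
\xi(t):=-\frac1c\log\int_{t}^{t+T}\exp\Bigl(-\int_{0}^{s}b\Bigr)\,ds
\end{equation*}
satisfies $\xi'>0$, $\xi(t+T)=\xi(t)+T$ and $\xi''+b\xi'=c(\xi')^{2}$. Hence $L=(\xi')^{2}(\partial_{\xi}^{2}+c\,\partial_{\xi})$, and we can take $\varphi^{*}=1/\xi'$. In the variable $\xi$ we obtain equation \eqref{eq-1.2} with the weight $a/(\xi')^{2}$, whose integral over a period is $\int_{0}^{T}a\varphi^{*}\,dt<0$. Theorem~\ref{th-1.3} applies.
\qed

\subsection{Non-negative weights: proof of Theorem~\ref{th-1.4}}\label{section-5.2}

We return to the notation of Section~\ref{section-2}, with a different choice of the parameters. Let $\theta:=(\kappa-n\sigma)/(p+1)$. For $\kappa=(p-1)/2$ and $\sigma=1/(n-2)$, the left-hand side of \eqref{eq-2.6} equals $\frac{1}{p+1}\bigl(p-\frac{n}{n-2}\bigr)$, which is positive. So we can fix
\begin{equation*}
\kappa<\frac{p-1}{2}, \qquad \sigma>\frac{1}{n-2}
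\end{equation*}
for which \eqref{eq-2.6} holds. We take $S$ from Lemma~\ref{lem-2.2}, with $\Lambda:=\lambda_{1}+1$.

Let $\psi\geq0$ be a nontrivial smooth function supported in the unit ball of $\R^{n}$. Let $\chi(s)$ be smooth and non-decreasing, equal to $0$ for $s\leq S+2$ and to $1$ for $s\geq S+3$. We set
\begin{equation*}
h(s):=\eps e^{-\sigma\tau(s)}, \qquad \alpha(s,y):=e^{\kappa\tau(s)}\chi(s)\,\psi\bigl(y/h(s)\bigr),
\end{equation*}
with $\eps>0$ so small that $h\leq\rho$. Since $Y(y/h)=0$, we have $Y\alpha\geq\kappa\omega\alpha$, and $(H)$ holds.

We define $a$ by \eqref{eq-2.3} in $\mathcal{T}$ and by $a=0$ elsewhere. By \eqref{eq-2.5}, there is $\gamma>0$ such that $a=O(e^{-\gamma\tau})$ and $|\nabla a|=O(e^{\sigma\tau})$. A partition of unity in $s$ writes $a$ as a sum of smooth functions, each supported in two consecutive cells. By interpolation, their H\"older norms are summable for a small exponent. Hence $a$ is H\"older continuous.

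Suppose that $u$ is a positive solution, and let $\mathcal{I}:=\int_{M}au^{p}>0$. The constants below do not depend on $\eps$ or $u$. From
\begin{equation*}
(\lambda_{1}-\lambda)\int_{M}u\varphi^{*}=\int_{M}au^{p}\varphi^{*}
\end{equation*}
we get $\int_{\mathcal{T}}u\leq C\mathcal{I}$. Each point $(s,y)$ of $Q_{S}\cup\bigcup_{i>S}A_{i}$ is the center of a ball in $\mathcal{T}$, of radius $\rho(s)/C$, on which $Lu+\lambda u=0$. At such points, interior estimates give $u+|\nabla u|\leq Cs^{d}\mathcal{I}$, and so $\mathcal{E}\leq Cs^{d}e^{f}\mathcal{I}^{2}$. Lemma~\ref{lem-2.2}, with $j=S$, yields
\begin{equation}\label{eq-5.1}
\sum_{i\geq S}\int_{Q_{i}}\omega\Bigl(|\nabla v|^{2}+\frac{v^{2}}{\rho^{2}}\Bigr)\leq C\mathcal{I}^{2}.
\end{equation}
For $i>S$, let $\zeta_{i}\geq0$ be a cut-off function equal to $1$ on $Q_{i}\cap\{|y|\leq h\}$ and supported in $\{i-1<s<i+2,\ |y|<2h\}$, with $\|\zeta_{i}\|_{H^{1}}^{2}\leq Ch(i)^{n-2}$. Testing \eqref{eq-2.2} with $\zeta_{i}$ and using \eqref{eq-2.4} and \eqref{eq-5.1}, we obtain
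\begin{equation*}
\int_{Q_{i}}\alpha v^{p}\leq C\,\omega(i)^{-1/2}\,h(i)^{(n-2)/2}\,\mathcal{I}.
\end{equation*}
Since $Jau^{p}=e^{-f/2}\alpha v^{p}$, it follows that
\begin{equation*}
\mathcal{I}\leq C\eps^{(n-2)/2}\,\mathcal{I}\,\sum_{i>S}\omega(i)^{-1/2}\exp\Bigl(\bigl(1-(n-2)\sigma+o(1)\bigr)\frac{\tau(i)}{2}\Bigr).
\end{equation*}
The series converges, because $(n-2)\sigma>1$, and it does not depend on $\eps$. For $\eps$ small we reach a contradiction.
\qed

\subsection{Small solutions of the super-sublinear problem}\label{section-5.3}

When $g(s)\sim s^{p}$ at zero, equation \eqref{eq-1.2} is the limit of \eqref{eq-1.4} at the scale $u\sim\mu^{-1/(p-1)}$. Our results show whether solutions exist at this scale. In contrast with \cite{BFZ-16}, the weight need not be non-negative on any interval.

\begin{corollary}\label{cor-5.1}
Let $g\colon\mathopen{[}0,+\infty\mathclose{[}\to\mathopen{[}0,+\infty\mathclose{[}$ be locally Lipschitz continuous, with $g(s)/s^{p}\to1$ as $s\to0^{+}$.
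\begin{itemize}
\item[$(i)$] Let $a$ be locally integrable and $T$-periodic, with $a^{+}\not\equiv0$ and $\int_{0}^{T}a<0$. For all large $\mu$, equation \eqref{eq-1.4} has a positive $T$-periodic solution $u_{\mu}$ with $\|u_{\mu}\|_{\infty}=O(\mu^{-1/(p-1)})$.
\item[$(ii)$] Let $N$, $p$, $b$ and $a$ be as in Theorem~\ref{th-1.2}. If $u_{\mu}$ are positive solutions of
\begin{equation*}
Lu+\lambda_{1}u+\mu\,a(x)g(u)=0, \qquad \mathcal{B}u=0,
\end{equation*}
then $\mu^{1/(p-1)}\|u_{\mu}\|_{\infty}\to+\infty$ as $\mu\to+\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
The substitution $z=\mu^{1/(p-1)}u$ replaces $\mu g$ with
\begin{equation*}
g_{\mu}(z):=\mu^{p/(p-1)}g\bigl(\mu^{-1/(p-1)}z\bigr),
\end{equation*}
and $g_{\mu}(z)/z^{p}\to1$ uniformly for $z>0$ bounded.

$(i)$ By Section~\ref{section-4.2}, the zeros of $\Psi$ in $D_{0}$ form a compact subset of $D_{0}\setminus\overline{\mathcal{V}}$. Let $\mathcal{O}$ be an open neighborhood of this set with $\overline{\mathcal{O}}\subseteq D_{0}\setminus\overline{\mathcal{V}}$. For small $\vartheta>0$, all the solutions of $\Psi=(0,\vartheta)$ in $D_{0}$ lie in $\mathcal{O}\cup\mathcal{V}$. Hence $\deg(\Psi,\mathcal{O},0)=1$, by \eqref{eq-4.6} and \eqref{eq-4.8}. For large $\mu$, the solutions of the equation with $g_{\mu}$ which start in $\overline{\mathcal{O}}$ are positive on $[0,T]$ and uniformly close to those of \eqref{eq-1.2}. The stability of the degree gives a periodic one.

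$(ii)$ Otherwise the rescaled solutions $z_{\mu}$ are bounded along a sequence $\mu\to+\infty$. A subsequence converges uniformly to a non-negative solution of \eqref{eq-1.1} with $\lambda=\lambda_{1}$, which is zero by Theorem~\ref{th-1.2} and the strong maximum principle. Then $z_{\mu}/\|z_{\mu}\|_{\infty}\to\varphi$. Dividing the identity $\int_{M}a\,g_{\mu}(z_{\mu})\varphi^{*}=0$ by $\|z_{\mu}\|_{\infty}^{p}$ and passing to the limit, we contradict $(a_{*})$.
\end{proof}

\bigskip
\begin{flushleft}
{\small\it Preprint}

\end{flushleft}

\end{document}
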